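# Sharp Conditions for Balancing Observed and Unobserved Covariates under Multi-Treatment Covariate Adaptive Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A covariate adaptive randomization (CAR) procedure is built to balance a chosen feature of the covariates, but inference after the trial also depends on the balance of everything else. Zhang (2023) proved that the imbalance of the feature is $O_P(1)$ when the feature has more than two moments. He also proved that other imbalances are asymptotically normal when it has three moments and a lattice-and-density structure, and asked whether they are at least $o_P(n)$ without that structure. In this paper we find the exact moment conditions, for any number of treatments, and answer the question. The feature imbalance is $O_P(1)$ if and only if the feature is integrable. It is positive Harris recurrent if and only if, in addition, the feature is spread out. In that case the central limit theorem holds for all square integrable covariates if and only if the feature has a second moment. The answer to the question is negative. For every two-treatment allocation function in Zhang's class, we construct a three-dimensional feature with arbitrarily light tails that is balanced at the rate $O_P(1)$, while the imbalance of an indicator is not $o_P(n)$. As a consequence, the difference in means can be inconsistent even under equal allocation.

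## 1 Introduction

CAR procedures assign the units of a clinical trial one at a time, favouring the treatment that keeps the groups alike. For discrete covariates the standard methods are stratification and the procedures of Pocock and Simon (1975) and Hu and Hu (2012). Ma et al. (2024) placed these and many methods for continuous covariates in one family, in which a feature $\phi(X)$ of the covariates is balanced by Efron's (1971) biased coin.

Two quantities describe such a procedure. The first is the imbalance $\Lambda_n=\sum_{i\le n}(2T_i-1)\phi(X_i)$ of the feature, where $T_i$ is the assignment of unit $i$. The second is the imbalance $\sum_{i\le n}(2T_i-1)Z_i$ of a covariate that the procedure does not target. Consistent estimation of a treatment effect requires the second to be $o_P(n)$, and the usual tests require it to be asymptotically normal.

The most complete theory is that of Zhang (2023, Theorems 4.1–4.3), which allows several treatments and general allocation functions. Suppose $\mathsf E\|\phi(X)\|^\gamma<\infty$. For $\gamma>2$, he bounds the moments of $\Lambda_n$ of order less than $\gamma-1$. His Assumption 3 asks that $\phi(X)$ consist of a lattice part and a part with a density component. Under it he obtains positive Harris recurrence for $\gamma\ge2$, and the law of large numbers and central limit theorem for other covariates for $\gamma\ge3$. His Remark 2.3 leaves open whether the rate $o_P(n)$ survives without Assumption 3.

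Zhao and Hu (2026) have since stated the central limit theorem for the two-treatment biased coin under a standing assumption of more than two moments. Tao and Zhang (2026) let the dimension of the feature grow. Liu, Hu and Ma (2025) found that under *unequal* allocation, which breaks the symmetry between treatments, other covariates can have imbalances of order $n$. Zhang (2026) and Fang and Ma (2026) remove this "shift" by modifying the procedure. To our knowledge, neither the minimal moment conditions nor the open problem has been settled.

Our aim is to settle both for the unmodified procedure. We lower the moment conditions to $\gamma=1$ for boundedness, recurrence and the law of large numbers, and to $\gamma=2$ for the central limit theorem. We prove converses for boundedness, recurrence and the central limit theorem. We then show that without a condition on the distribution, a shift of random sign can occur under a perfectly symmetric rule.

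The drift computation and the martingale decomposition below follow Zhang (2023). We also use the last-exit argument of Pemantle and Rosenthal (1999) and the splitting method of Athreya and Ney (1978) and Nummelin (1978). That a Markov chain central limit theorem does not need a square integrable solution of the Poisson equation is known in general (see Chen, 1999). The counterexample borrows successive periodic approximation from Anosov and Katok (1970), and the passing of a sign from scale to scale from Bramson and Kalikow (1993). Related irregular behaviour of random walks in quasi-periodic environments was found by Dolgopyat, Fayad and Saprykina (2019) and Czudek (2024). There the environment can be designed. Here the allocation rule is given and monotone, and only the covariate distribution is free.

Section 2 presents the two-treatment results, including the counterexample. Section 3 applies them to the treatment effect, and Section 4 gives the general theorems. All proofs are in the Supplementary Materials.

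## 2 The Procedure for Two Treatments

### 2.1 Framework

Let $X_i$ be the covariate vector of unit $i$, let $\phi$ be a measurable map into $\mathbb R^q$, and let $T_i\in\{0,1\}$ be the assignment. Put $\Lambda_n=\sum_{i\le n}(2T_i-1)\phi(X_i)$. The two possible values of $\|\Lambda_n\|^2$ differ by $4\langle\Lambda_{n-1},\phi(X_n)\rangle$. Given the past and $X_n$, the procedure sets $T_n=1$ with probability
$$\ell\big(4\langle\Lambda_{n-1},\phi(X_n)\rangle\big).$$
The allocation function $\ell:\mathbb R\to[0,1]$ is non-increasing and satisfies
$$\ell(-u)=1-\ell(u),\qquad \ell_\infty:=\lim_{u\to\infty}\ell(u)<1/2 .$$
Efron's coin has $\ell_\infty>0$, and deterministic minimization has $\ell_\infty=0$.

### 2.2 Theoretical Properties

The first assumption is in force throughout. We exclude the trivial case $\phi(X)=0$ a.s.

**Assumption 1.** The vectors $(X_i,Z_i,W_i)$ are independent copies of $(X,Z,W)$. The variables $Z_i$ and $W_i$ are not used in the randomization.

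**Theorem 2.1.** $\Lambda_n=O_P(1)$ *if and only if* $\mathsf E\|\phi(X)\|<\infty$. *For $\gamma>1$, $\sup_n\mathsf E\|\Lambda_n\|^{\gamma-1}<\infty$ if and only if $\mathsf E\|\phi(X)\|^\gamma<\infty$.*

Let $Q$ be the law of one increment of $\Lambda_n$ under complete randomization, here the law of $\pm\phi(X)$ with an independent fair sign. Let $\mathbb G$ be the closed additive group generated by the support of $Q$, and let $\lambda$ be its Haar measure. The next condition is the usual one for random walks on groups.

**Assumption 2** (spread out). Some convolution power of $Q$ is not singular with respect to $\lambda$.

It is implied by Assumption 3 of Zhang (2023); see Remark 4.1.

**Theorem 2.2.** *Let $\ell_\infty>0$. The chain $\Lambda_n$ is positive Harris recurrent on $\mathbb G$ if and only if $\mathsf E\|\phi(X)\|<\infty$ and Assumption 2 holds. In that case $n^{-1}\sum_{i\le n}(2T_i-1)Z_i\to0$ a.s. and in $L^1$ whenever $\mathsf E|Z|<\infty$.*

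**Theorem 2.3.** *Let $\ell_\infty>0$ and $\mathsf E\|\phi(X)\|<\infty$, and let Assumption 2 hold. The following are equivalent.*

(a) $\mathsf E\|\phi(X)\|^2<\infty$.

(b) $\sum_{i\le n}(2T_i-1)m(X_i)=O_P(\sqrt n)$ *for every bounded $m$.*

(c) *Whenever $\mathsf EZ^2<\infty$, $n^{-1/2}\sum_{i\le n}(2T_i-1)Z_i\xrightarrow{D}N(0,\vec\sigma_Z^2)$ for some $\vec\sigma_Z\ge0$.*

The last theorem shows that no tail condition can replace Assumption 2.

**Theorem 2.4.** *Let $\ell$ be any allocation function with $\ell_\infty>0$. Let $\eta>0$, and let $\Psi:[0,\infty)\to[0,\infty)$ be any function. There is a random vector $X=(X_0,X_1,X_2)$ with rational coordinates such that, for the procedure with $\phi(X)=X$:*

(i) $\mathsf E\Psi(\|X\|)<\infty$, *and the law of $X$ is within $\eta$ in total variation of the uniform law on the three unit coordinate vectors;*

(ii) *for some constants $c>0$ and $\delta$,*
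$$\limsup_{n\to\infty}\ \mathsf P\Big(\Big|\sum_{i=1}^n(2T_i-1)I\{X_{i,1}=\delta\}\Big|\ge cn\Big)\ge\frac16 .$$

**Remark 2.1.** Take $\Psi(u)=e^u$. Then $\Lambda_n$ is bounded in every $L^r$ by Theorem 2.1, yet a marginal imbalance is not $o_P(n)$. The design is an arbitrarily small contamination of stratified randomization with three strata. Our $X$ is unbounded, and we do not know whether there is a bounded example.

Theorems 2.1–2.3 are special cases of those in Section 4. The gains over Zhang (2023) are as follows.

1. The rate $O_P(1)$ needs $\gamma=1$ in place of $\gamma>2$, and the endpoint moment of order $\gamma-1$ needs no distributional assumption. Both statements are exact.
2. Recurrence needs $\gamma=1$ in place of $2$, and the law of large numbers needs $\gamma=1$ in place of $3$. The conditions for recurrence are necessary.
3. The central limit theorem needs $\gamma=2$ in place of $3$. With only a first moment, and no second, some *bounded* covariate is balanced at a worse rate than under complete randomization.
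4. The open problem has a negative answer.

### 2.3 Examples

**Example 1.** Let $\phi(X)=(1,X)$, where $X$ has a $t$ distribution with $\nu$ degrees of freedom. Then $\Lambda_n=O_P(1)$ exactly when $\nu>1$. For $1<\nu\le2$ the law of large numbers holds but the rate $\sqrt n$ fails, and for $\nu>2$ the central limit theorem holds. Zhang's limit theorems require $\nu>3$.

**Example 2.** Let $\phi(X)=(X,1-X)$, where $X$ is a proportion with a density. Then $\mathbb G=\{(u,v):u+v\in\mathbb Z\}$ and $Q\ll\lambda$. So Assumption 2 holds, although neither coordinate is discrete and no convolution power has a density in the plane.

## 3 Estimation of the Treatment Effect

Let $(X_i,Y_i(1),Y_i(0))$ be i.i.d., where $Y_i(a)$ is the potential outcome under treatment $a$. Let $\tau=\mathsf EY(1)-\mathsf EY(0)$, and let $\hat\tau_n$ be the difference of the two observed group means. Put $\tilde Y(a)=Y(a)-\mathsf EY(a)$ and
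$$Z=\tfrac12\big(\tilde Y(1)+\tilde Y(0)\big),\qquad W=\tfrac12\big(\tilde Y(1)-\tilde Y(0)\big).$$

**Corollary 3.1.** *Let $\ell_\infty>0$.*

(i) *Suppose Assumption 2 holds. If $\phi(X)$ and the outcomes are integrable, then $\hat\tau_n\to\tau$ a.s. If they are square integrable, then $\sqrt n(\hat\tau_n-\tau)\xrightarrow{D}N\big(0,4(\vec\sigma_Z^2+\mathsf EW^2)\big)$.*

(ii) *There are a feature with all moments finite and bounded outcomes with $Y(1)=Y(0)$ for which $\hat\tau_n$ does not tend to $0$ in probability.*

## 4 The General Procedure for Several Treatments

Let there be $T\ge2$ treatments, and let $\mathbf T_i=(T_i^{(1)},\dots,T_i^{(T)})$ be the indicator vector of the $i$-th assignment. Put
$$\Lambda_n^{(t)}=\sum_{i\le n}\big(T_i^{(t)}-1/T\big)\phi(X_i),\qquad \Lambda_n=(\Lambda_n^{(1)},\dots,\Lambda_n^{(T)}).$$
The first unit is assigned uniformly. For $n\geq 2$, the $T$ possible values of $\|\Lambda_n\|^2$, centred at their average, are $z_s=2\langle\Lambda_{n-1}^{(s)},\phi(X_n)\rangle$. Unit $n$ receives treatment $t$ with probability $\ell_t(z_1,\dots,z_T)$. We use Zhang's conditions on these measurable allocation functions.

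- **(A1)** $\ell_t(z)\le\ell_s(z)$ if $z_t>z_s$.
- **(A2)** For some $\kappa_0,b_0>0$, $\max_{s,t}|z_t-z_s|\ge b_0$ implies $\max_{s,t}|\ell_t(z)-\ell_s(z)|\ge\kappa_0$.
- **(A3)** $\ell_t\ge\rho$ for all $t$ and some $\rho>0$.
- **(A4)** $\ell_t(z_{\Pi(1)},\dots,z_{\Pi(T)})=\ell_{\Pi(t)}(z)$ for every permutation $\Pi$.

As before, $Q$ is the law of an increment of $\Lambda_n$ under complete randomization, and it determines $\mathbb G$, $\lambda$ and Assumption 2. Section 2 is the case $T=2$, $\ell_1(z)=\ell(2z_1-2z_2)$, with $2\Lambda_n^{(1)}$ as the imbalance. Write $\mathbf 1=(1,\dots,1)$ and
$$S_n(Z)=\sum_{i\le n}(T\,\mathbf T_i-\mathbf 1)Z_i .$$

**Theorem 4.1.** *Assume (A1) and (A2).*

(i) $\Lambda_n=O_P(1)$ *if and only if* $\mathsf E\|\phi(X)\|<\infty$.

(ii) *For $\gamma>1$, $\sup_n\mathsf E\|\Lambda_n\|^{\gamma-1}<\infty$ if and only if $\mathsf E\|\phi(X)\|^\gamma<\infty$. In that case $\{\|\Lambda_n\|^{\gamma-1}\}$ is uniformly integrable.*

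(iii) *For $\gamma\ge1$, $n^{-1/\gamma}\max_{j\le n}\|\Lambda_j\|\to0$ a.s. if and only if $\mathsf E\|\phi(X)\|^\gamma<\infty$. In that case the convergence also holds in $L^\gamma$.*

**Theorem 4.2.** *Assume (A1)–(A3). The chain $\Lambda_n$ is positive Harris recurrent on $\mathbb G$ if and only if $\mathsf E\|\phi(X)\|<\infty$ and Assumption 2 holds. If these conditions and (A4) hold and $\mathsf E|Z|<\infty$, then $S_n(Z)/n\to0$ a.s. and in $L^1$.*

**Theorem 4.3.** *Assume (A1)–(A4), Assumption 2 and $\mathsf E\|\phi(X)\|<\infty$. Let $\mathsf EZ^2<\infty$, and let $W$ be a centred square integrable vector in $\mathbb R^T$. If $\mathsf E\|\phi(X)\|^2<\infty$, there is $\vec\sigma_Z\ge0$ with the following properties.*

(i) *The process $n^{-1/2}\big(S_{\lfloor nu\rfloor}(Z),\sum_{i\le nu}W_i\big)$, $0\le u\le1$, converges weakly to a Brownian motion with covariance*
$$\begin{pmatrix}\vec\sigma_Z^2\,(T\mathbf I-\mathbf 1'\mathbf 1)&0\\0&\mathrm{Var}(W)\end{pmatrix}.$$
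*Its second moment matrix at $u=1$ converges to the same matrix.*

(ii) $\vec\sigma_Z^2=\mathsf E(Z-m)^2+\vec\sigma_m^2$, *both for $m=\mathsf E[Z|X]$ and for $m=\mathsf E[Z|\phi(X)]$.*

(iii) *For each $t$, almost surely,*
$$\limsup_n\frac{\big|S_n^{(t)}(Z)+\sum_{i\le n}W_i^{(t)}\big|}{\sqrt{2n\log\log n}}=\big((T-1)\vec\sigma_Z^2+\mathrm{Var}\,W^{(t)}\big)^{1/2}.$$

(iv) $\vec\sigma_Z=0$ *if and only if $Z=\langle x_0,\phi(X)\rangle$ a.s. for some $x_0\in\mathbb R^q$.*

*Conversely, if $\mathsf E\|\phi(X)\|^2=\infty$, then $S_n(m(X))$ is not $O_P(\sqrt n)$ for some bounded $m$.*

**Remark 4.1.** Zhang's Assumption 3 implies Assumption 2. Under it, $\phi(X)$ lies in a closed group $G$, the product of a lattice and a Euclidean space, and the sum of $n_0$ copies of $\phi(X)$ has a law that is not singular on $G$. The map $x\mapsto(x^{(t)}-x^{(T)})_{t<T}$ identifies $\mathbb G$ with a closed subgroup of $G^{T-1}$. If each treatment receives $n_0$ units under complete randomization, the imbalance maps to $(V_t-V_T)_{t<T}$, where the $V_t$ are independent copies of that sum. This vector has a law that is not singular on $G^{T-1}$. Hence $\mathbb G$ has positive Haar measure in $G^{T-1}$, the restriction of that measure serves as $\lambda$, and $Q^{*Tn_0}$ is not singular.

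**Remark 4.2.** The proof of necessity in Theorem 4.1 does not use the allocation rule. So if any sequential design achieves one of the three bounds, every procedure satisfying (A1) and (A2) achieves it too.

# Supplementary Materials

## A Proofs

We use the following published results.

**(F1)** Let a random walk have i.i.d. integrable steps $\zeta$, with $\mathsf E\zeta<0$ and $\mathsf E(\zeta^+)^\gamma<\infty$ for some $\gamma\ge1$. Its supremum is a.s. finite and has a finite moment of order $\gamma-1$ (Kiefer and Wolfowitz, 1956). The first time it is negative has a finite moment of order $\gamma$ (Gut, 2009, Chapter 3, Theorem 3.1).

**(F2)** Let an irreducible chain satisfy $PV\le V-1+bI_{\mathcal C}$, where $V\ge0$ is finite and $\mathcal C$ is a petite set on which $V$ is bounded. Then it is positive Harris recurrent, with invariant law $\pi$. From every initial state, time averages of a $\pi$-integrable $f$ converge a.s. to $\pi f$ (the ergodic theorem). If $\pi V<\infty$ and $g$ is bounded, then $\hat g-P\hat g=g-\pi g$ has a solution with $|\hat g|\le C(1+V)$. See Meyn and Tweedie (2009, Theorems 11.3.4, 17.1.7 and 17.4.2).

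**(F3)** If the averaged conditional covariances of a square integrable vector martingale converge a.s. to a constant matrix, and the conditional Lindeberg condition holds, then it obeys the functional central limit theorem with that covariance (Jacod and Shiryaev, 2003, Theorem VIII.3.33). A real martingale with stationary ergodic differences of variance $\sigma^2$ satisfies $\limsup|M_n|/\sqrt{2n\log\log n}=\sigma$ a.s. (Stout, 1970).

### A.1 Proofs of the Balancing Properties

Write $\xi_i=\phi(X_i)$, with law $\mu$, and $\psi_i=\Lambda_i-\Lambda_{i-1}$. Let $\mathcal F_i$ be the history up to unit $i$. If unit $i$ receives treatment $t$, then $\psi_i=u_t\otimes\xi_i$, where $u_t=e_t-\mathbf 1/T$. So $\|\psi_i\|=\sqrt{1-1/T}\,\|\xi_i\|$ whatever the assignment. The group $\mathbb G$ lies in the space $\mathbb H$ of all $x=(x^{(1)},\dots,x^{(T)})$ whose blocks sum to zero and belong to the span of $\operatorname{supp}\mu$. A subscript on $\mathsf P$ or $\mathsf E$ gives the initial state or law.

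**Lemma A.1.** *Assume (A1), (A2) and $\mathsf E\|\xi_1\|<\infty$. There are $c,d>0$ such that $\mathsf E_x\|\Lambda_1\|\le\|x\|-4c$ for all $x\in\mathbb H$ with $\|x\|>d$.*

*Proof.* Given $\xi_1=a$, let $z_t=\langle x^{(t)},a\rangle=\langle x,u_t\otimes a\rangle$, and let $p_t$ be the allocation probabilities. Put $\omega(x,a)=\max_tz_t-\min_tz_t$. Since $\sum z_t=0$,
$$\sum_tp_tz_t=\frac1T\sum_{s<t}(p_t-p_s)(z_t-z_s)\le-\frac{\kappa_0}T\big(\omega(x,a)-b_0\big).$$
Indeed, by (A1) every term is non-positive, the least $p_t$ is attained at a maximizer of $z$, and the greatest at a minimizer. Condition (A2) applies to this pair when $\omega\ge b_0$.

The function $x\mapsto\mathsf E\omega(x,\xi_1)$ is a seminorm on $\mathbb H$. If it vanishes, each $x^{(s)}-x^{(t)}$ is orthogonal to $\operatorname{supp}\mu$, which forces $x=0$. So it is a norm, and $\mathsf E_x\langle x,\psi_1\rangle\le-c_1\|x\|+c_2$ with $c_1>0$. Finally,
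$$\|x+\psi_1\|-\|x\|\le\frac{\langle x,\psi_1\rangle}{\|x\|}+\min\Big(2\|\xi_1\|,\frac{\|\xi_1\|^2}{2\|x\|}\Big),$$
and the mean of the last term tends to $0$ as $\|x\|\to\infty$, by dominated convergence. ∎

Let $\mathcal C$ be the set of states with $\|x\|\le d$.

**Lemma A.2.** *In the setting of Lemma A.1, suppose that an attempt is begun whenever the chain is in $\mathcal C$ and no attempt is running. Suppose each attempt lasts at most $n_1$ steps and succeeds with conditional probability at least $\varepsilon>0$. Then the first successful attempt ends at a time $\tau$ with $\mathsf E_x\tau\le C_1(1+\|x\|)$, where $C_1$ depends only on $c,d,n_1,\varepsilon$ and $\mathsf E\|\xi_1\|$.*

*Proof.* By Lemma A.1 and optional stopping, the mean time to reach $\mathcal C$ from $x$ is at most $\|x\|/(4c)$. So an attempt and the following return to $\mathcal C$ have conditional mean duration at most $n_1+(d+n_1\mathsf E\|\xi_1\|)/(4c)$. The $k$-th attempt is needed with probability at most $(1-\varepsilon)^{k-1}$. Sum over $k$. ∎

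**Lemma A.3.** *Assume (A3) and Assumption 2. There is a ball $B=\{y\in\mathbb G:\|y\|<r\}$ such that, for any $x,z\in\mathbb G$, there are $n$, $K$ and $\varepsilon>0$ with*
$$\mathsf P_{x'}\Big(\Lambda_n\in A,\ \max_{i\le n}\|\xi_i\|\le K\Big)\ge\varepsilon\lambda\big(A\cap(z+B)\big)$$
*for all $x'\in x+B$ and all Borel sets $A$.*

*Proof.* Let $Q_K$ be the part of $Q$ on which $\|\xi\|\le K$. By (A3), the left side is at least $(T\rho)^nQ_K^{*n}(A-x')$.

By Assumption 2, for some $n_0$ and all large $K$ we have $Q_K^{*n_0}\ge f\lambda$, with a fixed bounded $f\ge0$ of positive integral. The function $f*f$ is continuous and not zero. So $Q_K^{*2n_0}$ dominates a positive multiple of $\lambda$ on some ball of $\mathbb G$, say with centre $o$ and radius $3r$.

Since $\sum_tu_t\otimes a=0$, the finite sums of points of $\operatorname{supp}Q$ form a group, which is dense in $\mathbb G$. Hence $Q_K^{*j}(z-x-o+B)>0$ for some $j$ and all large $K$. If $w\in z-x-o+B$, $x'\in x+B$ and $y\in z+B$, then $y-x'-w$ is within $3r$ of $o$. The claim follows with $n=j+2n_0$. ∎

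**Proof of Theorem 4.1.** *Sufficiency.* Let $\mathsf E\|\xi_1\|^\gamma<\infty$ with $\gamma\ge1$. Choose $K$ so that $Y_i=\|\xi_i\|I\{\|\xi_i\|>K\}$ has mean at most $c$. Put
$$D_i=(\|\Lambda_i\|-\|\Lambda_{i-1}\|)I\{\|\xi_i\|\le K\},\qquad N_i=D_i-\mathsf E[D_i|\mathcal F_{i-1}].$$
Then $|N_i|\le2K$. On $\{\|\Lambda_{i-1}\|>d\}$, Lemma A.1 gives $\mathsf E[D_i|\mathcal F_{i-1}]\le-3c$, and so
$$\|\Lambda_i\|-\|\Lambda_{i-1}\|\le(N_i-c)+(Y_i-2c).$$
Off that event, the same bound holds with $3K+3c$ added. Summing from the last visit to $\mathcal C$ gives
$$\|\Lambda_n\|\le d+3K+3c+A_n+B_n,\tag{A.1}$$
where
$$A_n=\max_{0\le j\le n}\sum_{j<i\le n}(N_i-c),\qquad B_n=\max_{0\le j\le n}\sum_{j<i\le n}(Y_i-2c).$$

Azuma's inequality gives, uniformly in $n$,
$$\mathsf P(A_n>u)\le\sum_{k\ge1}\exp\{-(u+ck)^2/(8K^2k)\}\le Ce^{-cu/(4K^2)}.$$
By time reversal, $B_n$ is stochastically smaller than the supremum of the random walk with steps $Y_i-2c$. So (A.1) and (F1) give tightness, and the uniform integrability in (ii).

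Let $\tau_1,\tau_2,\dots$ be the i.i.d. gaps between the strict descending ladder times of this walk. At those times $B_n=0$, and $B_n$ falls by at most $2c$ per step. Hence $\max_{j\le n}B_j\le2c\max_{k\le n}\tau_k$. Since $\mathsf E\tau_1^\gamma<\infty$ by (F1), this is $o(n^{1/\gamma})$ a.s. and in $L^\gamma$. The exponential tail gives the same for $\max_{j\le n}A_j$. This proves sufficiency in (iii).

*Necessity.* Suppose $\mathsf P(\|\Lambda_n\|\le d')\ge3/4$ for all $n$. Let $V(x)=\|x\|\wedge M$. Then $V(x+\psi)-V(x)$ is always at least $-(\|\psi\|\wedge M)$, and it is at least $(\|\psi\|\wedge M)-2d'$ when $\|x\|\le d'$. As $\|\psi_{n+1}\|$ is independent of $\Lambda_n$,
$$\mathsf EV(\Lambda_{n+1})-\mathsf EV(\Lambda_n)\ge\tfrac12\mathsf E(\|\psi_1\|\wedge M)-2d'.$$
Since $V$ is bounded, the right side cannot be positive. Letting $M\to\infty$ gives $\mathsf E\|\xi_1\|<\infty$.

For (ii), use $V^\gamma$ and the bound $V^\gamma(x+\psi)-V^\gamma(x)\ge-\gamma\|x\|^{\gamma-1}\|\psi\|$. The same argument gives
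$$\tfrac34\,\mathsf E\big((\|\psi_1\|-d')^+\wedge M\big)^\gamma\le d'^{\,\gamma}+\gamma\,\mathsf E\|\psi_1\|\sup_n\mathsf E\|\Lambda_n\|^{\gamma-1},$$
and again we let $M\to\infty$. In (iii), the convergence forces $\|\xi_n\|=o(n^{1/\gamma})$ a.s., and the second Borel–Cantelli lemma gives $\mathsf E\|\xi_1\|^\gamma<\infty$. ∎

**Proof of Theorem 4.2.** Suppose the two conditions hold. By Lemma A.3 the chain is $\lambda$-irreducible. Taking $z=0$ and a finite cover shows that $\mathcal C$ is petite. Lemma A.1 and (F2), with $V(x)=\|x\|/(4c)$, give positive Harris recurrence.

Conversely, suppose the chain is positive Harris recurrent. The necessity argument above, applied to the stationary chain, gives $\mathsf E\|\xi_1\|<\infty$. If Assumption 2 fails, a single $\lambda$-null set $A$ carries every $Q^{*n}$, $n\geq 1$. Since $P^n(x,\cdot)\le T^nQ^{*n}(\cdot-x)$, the set $A^c$ is never reached from $0$. Since $\int Q^{*n}(A-x)\lambda(dx)=\lambda(A)=0$, the set $A$ is never reached from $\lambda$-almost every $x$. An irreducibility measure would vanish on both $A$ and $A^c$, which is impossible.

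Now assume (A4) as well. Let $Z$ be bounded and put $g(x)=\mathsf E_xS_1(Z)$. The strong law for bounded martingale differences and the ergodic theorem give $S_n(Z)/n\to\pi g$ a.s. The coordinates of $S_n(Z)$ are exchangeable and sum to zero, so $\mathsf ES_n(Z)=0$ and $\pi g=0$. For integrable $Z$, truncate at a level $K$. The error is at most $Tn^{-1}\sum_{i\le n}|Z_i|I\{|Z_i|>K\}$, whose mean and a.s. limit tend to $0$ as $K\to\infty$. ∎

**Proof of Theorem 4.3.** There are five steps. In the first four, $\mathsf E\|\xi_1\|^2<\infty$.

*Step 1. A square integrable martingale.* For $\alpha,\alpha'\in\mathbb R^T$, put
$$\eta_i=\langle\alpha,T\,\mathbf T_i-\mathbf 1\rangle Z_i+\langle\alpha',W_i\rangle,\qquad g(x)=\mathsf E_x\eta_1 .$$
The function $g$ is bounded, and $\pi g=0$ by symmetry as above. Theorem 4.1(ii) and the ergodic theorem give $\pi[\|x\|]<\infty$. So (F2) provides $\hat g$ with $\hat g-P\hat g=g$ and $|\hat g(x)|\le C(1+\|x\|)$. We choose it linearly in $(\alpha,\alpha')$. With $\Delta_i=\hat g(\Lambda_i)-\hat g(\Lambda_{i-1})$, the sum $M_n=\sum_{i\le n}(\eta_i+\Delta_i)$ is a martingale. By Theorem 4.1(iii),
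$$n^{-1/2}\max_{j\le n}\Big|M_j-\sum_{i\le j}\eta_i\Big|\to0\quad\text{a.s. and in }L^2.\tag{A.2}$$

Although $\pi[\hat g^2]$ may be infinite, we claim that
$$\mathsf E_\pi\Delta_1^2=2\pi[\hat gg]<\infty.\tag{A.3}$$
Let $\Phi_K(u)=\int_0^u\big((-K)\vee v\wedge K\big)dv$. Then $\Phi_K(\hat g)$ is $\pi$-integrable. Stationarity, Taylor's formula and $\mathsf E_x\Delta_1=-g(x)$ give
$$0=-\pi[\Phi_K'(\hat g)g]+\mathsf E_\pi\Big[\Delta_1^2\int_0^1(1-u)I\{|\hat g(\Lambda_0)+u\Delta_1|\le K\}\,du\Big].$$
Let $K\to\infty$, using dominated convergence in the first term and monotone convergence in the second. This proves (A.3). Thus $\sigma^2(x)=\mathsf E_xM_1^2$ has a finite integral $\sigma^2$ under $\pi$.

*Step 2. Parts (i) and (ii).* Apply the ergodic theorem to $\sigma^2(x)$ and to $\mathsf E_x[M_1^2;|M_1|>K]$, and let $K\to\infty$. With polarization, this verifies the conditions of (F3). By (A.2), the functional limit theorem follows.

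For the moments, let $h(x)=\mathsf E_x\Delta_1^2$. Expanding $\hat g^2(\Lambda_i)-\hat g^2(\Lambda_{i-1})$ gives
$$\sum_{i<n}\mathsf Eh(\Lambda_i)=\mathsf E\hat g^2(\Lambda_n)-\hat g^2(0)+2\sum_{i<n}\mathsf E[(\hat gg)(\Lambda_i)].$$
By Theorem 4.1, $\mathsf E\hat g^2(\Lambda_n)=o(n)$ and the variables $(\hat gg)(\Lambda_i)$ are uniformly integrable. So the mean of $n^{-1}\sum_{i<n}h(\Lambda_i)$ tends to $2\pi[\hat gg]$, which by (A.3) is also its a.s. limit. By Scheffé's lemma these averages are uniformly integrable. As $\sigma^2(x)\le2h(x)+C$, we obtain $\mathsf EM_n^2/n\to\sigma^2$, and (A.2) transfers this to $\sum\eta_i$.

By (A4), the law of $(S_n(Z),\sum W_i)$ is unchanged when the coordinates of $S_n(Z)$ alone are permuted. These coordinates sum to zero. So for every $n$ the cross moments vanish, and the second moment matrix of $S_n(Z)$ is a multiple of $T\mathbf I-\mathbf 1'\mathbf 1$. This proves (i).

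Given the assignments and all the $X_i$ (or all the $\xi_i$), the residuals $Z_i-m_i$ are independent and centred. Hence
$$\mathsf E\|S_n(Z)\|^2=\mathsf E\|S_n(m)\|^2+nT(T-1)\mathsf E(Z-m)^2,$$
which proves (ii).

*Step 3. Part (iii).* Under $\mathsf P_\pi$ the differences of $M_n$ are stationary and ergodic. Let $p(x)$ be the $\mathsf P_x$-probability that $\limsup|M_n|/\sqrt{2n\log\log n}=\sigma$. By (F3), $\pi p=1$. The event is shift invariant, so $Pp=p$. Thus $p(0)=n^{-1}\sum_{i<n}P^ip(0)\to\pi p=1$. Now apply (A.2) with $\alpha=\alpha'=e_t$.

*Step 4. Part (iv).* If $Z$ is linear in $\phi(X)$, then $S_n(Z)=O_P(1)$ and $\vec\sigma_Z=0$. Conversely, let $\vec\sigma_Z=0$. By (ii), $Z=m(\phi(X))$ a.s. for some $m$. Take $\alpha=e_1$ and $\alpha'=0$, so that $M_1=0$ a.s. under $\mathsf P_\pi$. Irreducibility gives $\lambda\ll\pi$. By (A3) and Fubini's theorem, for $\mu$-almost every $a$,
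$$\hat g(x+u_1\otimes a)-\hat g(x)=-(T-1)m(a)\quad\text{for $\lambda$-almost every }x.\tag{A.4}$$

Let $\mathbb G_0$ be the set of $z\in\mathbb G$ for which $\hat g(\cdot+z)-\hat g$ equals a constant $H(z)$ almost everywhere. As $\lambda$ is translation invariant, $\mathbb G_0$ is a group and $H$ is additive. For almost every $x$ and all $n$ we have $nH(z)=\hat g(x+nz)-\hat g(x)$, so $|H(z)|\le C\|z\|$.

Choose a basis of the span of $\mathbb G_0$ from within $\mathbb G_0$, and a linear function $L$ that agrees with $H$ on this basis. Then $H-L$ is additive, is bounded on bounded sets, and vanishes on the lattice generated by the basis. It is therefore bounded on $\mathbb G_0$, and a bounded additive function is zero. By (A.4), $m(a)=-L(u_1\otimes a)/(T-1)$ for $\mu$-almost every $a$.

*Step 5. The converse.* Let $\mathsf E\|\xi_1\|^2=\infty$. We cut the path into cycles whose treatment labels can be permuted independently.

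Let $\nu$ be $\lambda$ restricted to $B$ and normalized. It is invariant under permutations of the treatments. Lemma A.3 and a finite cover give $K_0$, $\varepsilon>0$ and a bounded measurable function $n(x)$ such that
$$\mathsf P_x\Big(\Lambda_{n(x)}\in\cdot\,,\ \max_{i\le n(x)}\|\xi_i\|\le K_0\Big)\ge\varepsilon\nu,\qquad x\in\mathcal C.$$
Let $\theta(x,y)\in[0,1]$ be a jointly measurable density of the right side with respect to the left. By (A4) we may take $n$ and $\theta$ invariant under permutations, by first minimizing $n$ and then averaging $\theta$ over them.

An attempt begun at $x$ runs for $n(x)$ steps. If all its features have norm at most $K_0$ and it ends at $y$, it is declared a success with probability $\theta(x,y)$; otherwise it fails. A *cycle* consists of one ordinary step, followed by the scheme of Lemma A.2 up to the end of the first success. The *record* of a cycle is its path up to the beginning of the successful attempt.

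Given everything before an attempt, and given that it succeeds, its endpoint has law $\nu$. So the records are independent, and identically distributed from the second on. Each has a permutation invariant law. A record determines the length of its cycle, which has finite mean. For $K\ge K_0$ it also determines the increments during its cycle of
$$U_n=\sum_{i\le n}\psi_iI\{\|\xi_i\|>K\},$$
because $U_n$ does not move during a successful attempt.

Let $\Xi$ be the total increment of $U_n$ over a cycle started from $\nu$, and condition on the first step. By Lemma A.2 and Wald's identity, the rest of the cycle contributes a vector of mean norm at most
$$C_1(1+r+\|\xi_1\|)\int_{\|a\|>K}\|a\|\,\mu(da).$$
Fix $K\ge K_0$ so large that this is at most $\|\psi_1\|/4$ whenever $\|\xi_1\|>K$. On that event, $\|\Xi\|\ge\|\psi_1\|/2$ with conditional probability at least $1/2$. Hence $\mathsf E\|\Xi\|^2=\infty$. The blocks of $\Xi$ sum to zero, so some $\Xi_j^{(s)}-\Xi_j^{(t)}$ has infinite second moment.

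Write $U_{n,j}^{(s)}-U_{n,j}^{(t)}=\sum_kY_{k,n}$, where $Y_{k,n}$ is the contribution of cycle $k$ up to time $n$. The strong law, applied to the cycle lengths and the completed cycles, gives $n^{-1}\sum_kY_{k,n}^2\to\infty$ a.s. Exchanging $s$ and $t$ in any chosen records preserves their joint law and all cycle lengths, and it changes the signs of the corresponding $Y_{k,n}$. So we may attach independent fair signs to the $Y_{k,n}$ without changing their joint law. The Paley–Zygmund inequality for these signs gives
$$\mathsf P\Big(\big(\textstyle\sum_kY_{k,n}\big)^2\ge\frac12\sum_kY_{k,n}^2\Big)\ge\frac1{12}.$$
Thus $\sum_kY_{k,n}$ is not $O_P(\sqrt n)$. Since $\Lambda_n=O_P(1)$, neither is $\sum_{i\le n}(T_i^{(s)}-T_i^{(t)})m(X_i)$, where $m=\phi_jI\{\|\phi\|\le K\}$. ∎

### A.2 Proof of Theorem 2.4

We add to the three strata a sequence of ever rarer *levels* of covariate values. Level $k$ moves one fractional part $y_k$ of the imbalance, and it drives $y_k$ towards $\pm1/6$ according to the sign of the next fractional part $y_{k+1}$. A single unit of level $K+1$ thereby fixes the signs of $y_K,\dots,y_2$ most of the time, for as long as no further such unit arrives. This biases the assignments at level 1 by an amount bounded below independently of $K$.

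We use the notation of Section 2 and work in $\mathbb S=\mathbb Z\times\mathbb Z[1/3]^2$, with points $x=(x_0,x_1,x_2)$ and unit vectors $e_0,e_1,e_2$. Put
$$b(u)=2\ell(4u)-1,\qquad\beta=1-2\ell_\infty\in(0,1).$$
Then $b$ is odd and non-increasing, and $b(u)\to\mp\beta$ as $u\to\pm\infty$. For a covariate law $\mu$, the kernel $P_\mu$ draws $a$ from $\mu$ and moves from $x$ to $x\pm a$ with probability $\frac12(1\pm b(\langle x,a\rangle))$.

Let $\nu_0$ be uniform on $\{e_0,e_1,e_2\}$. Call $\mu$ *admissible* if it has finite support in $\mathbb S$, $\mu\ge\nu_0/2$ and $\int\|a\|^2d\mu\le2$. Its support then generates a lattice $L\supset\mathbb Z^3$. Put $D(\mu,\mu')=\int(1+\|a\|)\,|\mu-\mu'|(da)$.

**Lemma A.4.** *Let $\mu$ be admissible.*

(a) *On each coset $\Gamma\subset\mathbb S$ of $L$, the kernel $P_\mu$ is irreducible and positive recurrent. Its invariant law satisfies $\pi^\mu_\Gamma[\|x\|]\le K_1$, where $K_1$ depends only on $\ell$.*

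(b) *There is $C_\mu$ such that, for every admissible $\mu'$, each of its invariant laws $\pi=\pi^{\mu'}_{\Gamma'}$ and every bounded $f$,*
$$\Big|\pi f-\sum_\Gamma\pi(\Gamma)\,\pi^\mu_\Gamma f\Big|\le C_\mu\|f\|_\infty D(\mu,\mu').$$

*Proof.* Each step $\pm a$ has probability at least $\ell_\infty\mu(\{a\})$, which gives irreducibility. Choose $o_\Gamma\in\Gamma$ of norm at most 1. For $x\in\Gamma\cap\mathcal C$, the vector $o_\Gamma-x$ belongs to a finite subset of $L$ that does not depend on $\Gamma$. So $o_\Gamma$ is reached from $x$ within $n_1$ steps with probability at least $\varepsilon$, uniformly in $x$ and $\Gamma$. By Lemma A.2, its hitting time $\sigma$ satisfies $\mathsf E_x\sigma\le C_1(1+\|x\|)$ on $\Gamma$, with $C_1$ independent of $\Gamma$. This gives positive recurrence.

Since $ub(u)\le0$ and $\mu(\{e_i\})\ge1/6$,
$$\mathsf E_x\|\Lambda_1\|^2-\|x\|^2\le\tfrac13\sum_ix_ib(x_i)+2\le-c'\|x\|+C',$$
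where $c',C'>0$ depend only on $\ell$. Summing over time and using the ergodic theorem gives (a) with $K_1=C'/c'$.

For $x\in\Gamma$, put $\bar f(x)=\pi_\Gamma^\mu f$ and $\hat f(x)=\mathsf E_x\sum_{0\le n<\sigma}(f-\bar f)(\Lambda_n)$. Then $\hat f-P_\mu\hat f=f-\bar f$. At $o_\Gamma$ this is the cycle formula for the invariant law, and elsewhere it is the Markov property. Also $|\hat f(x)|\le2C_1\|f\|_\infty(1+\|x\|)$. As $\pi P_{\mu'}=\pi$, we have $\pi f-\pi\bar f=\pi[(P_{\mu'}-P_\mu)\hat f]$. This proves (b) with $C_\mu=2C_1(1+K_1)$. ∎

The construction takes six steps.

*Step 1. A window.* Let $r=\ell_\infty/(1-\ell_\infty)$. By detailed balance, the invariant law of $P_{\nu_0}$ on a coset of $\mathbb Z^3$ is a product of three laws $\varpi$ with
$$\frac{\varpi(z+1)}{\varpi(z)}=\frac{\ell(4z)}{1-\ell(4z+4)}.$$
This ratio lies in $[r,1/r]$ and tends to $r^{\pm1}$ as $z\to\pm\infty$. Hence $\varpi(z)=r^{|z|+o(|z|)}$, uniformly over cosets.

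For an integer $R$, let $A=\{z:R-\frac12<|z|<R+\frac12\}$. No coordinate of a point of $\mathbb S$ is half an odd integer. So, for $i=1,2$, the event $\{|x_0|=1,\ x_i\in A\}$ has probability $r^{R+o(R)}$, while $\{|x_i|\ge2R-2\}$ has probability $r^{2R+o(R)}$.

Fix a sufficiently large $R$, and put $s=r^{R/8}\le1/10$. By Lemma A.4(b) there is $D_0>0$ such that
$$s^9\le\pi^\mu_\Gamma(|x_0|=1,\ x_i\in A)\le s^7,\qquad\pi_\Gamma^\mu(|x_i|\ge2R-2)\le s^{15}\tag{A.5}$$
for $i=1,2$, every admissible $\mu$ with $D(\nu_0,\mu)\le D_0$, and every $\Gamma$.

*Step 2. Scales.* Put $\delta_{-1}=\delta_0=1$. For $k\ge1$ define recursively
$$J_k=\frac{8s^{-3}}{\delta_{k-2}}+\frac8{\delta_{k-1}},\qquad c_k=\frac{\beta s^9}{J_k},\qquad\delta_k=\frac{\delta_{k-2}}{N_k},$$
where $N_k\ge27$ is a power of 3 with
$$\frac{32}{c_kN_k}\le2^{-k}s^{15}.\tag{A.6}$$
Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Let $L_k$ be the lattice generated by $\mathbb Z^3$ and the vectors $\delta_je_{i(j)}$, $1\le j\le k$. Write $\operatorname{fr}(z)\in[-\frac12,\frac12)$ for $z$ modulo 1, and set
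$$y_k(x)=\operatorname{fr}(x_{i(k)}/\delta_{k-2}),\qquad I_k=[1/N_k,\,1/3],$$
$$E_k=\{x\in\mathbb S:\ y_{k+1}\in I_{k+1},\ y_{k+2}\in I_{k+2}\cup\{0\}\}.$$
The function $y_k$ is constant on cosets of $L_{k-1}$, so $E_k$ is a union of cosets of $L_k$. On $\mathbb S$, no $y_k$ equals $-\frac12$ or $\pm\frac16$.

*Step 3. The covariate values of level $k$.* Let $w(y)=-\operatorname{sgn}(y)I\{|y|>1/6\}$. Consider the step functions
$$g_k(z)=I_A(z)\,w\big(\operatorname{fr}(z/\delta_{k-2})\big),\qquad h_k(z)=I_A(z)\operatorname{sgn}\big(\operatorname{fr}(z/\delta_{k-1})\big),$$
redefined at each jump to be the average of the two limits. They are odd, and their total variations are $8/\delta_{k-2}$ and $8/\delta_{k-1}$.

Let $(g,i)$ be either $(g_k,i(k))$ or $(h_k,i(k+1))$. List the jumps of $g$ as unit jumps $\Delta_j=\pm1$ at points $z_j$, with a jump of size 2 listed twice. For a positive integer $M$ that makes every $Mz_j$ an integer, put
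$$a_j=-\Delta_jM(e_i-z_je_0)+\delta_ke_{i(k)},\qquad B_g(x)=\frac1{2\beta}\sum_jb(\langle x,a_j\rangle).$$
We claim that, for $M$ large and all $x\in E_k$,
$$\big|B_g(x)-I\{|x_0|=1\}g(x_i)\big|\le3I\{|x_i|\ge2R-2\}+s^{15}\frac{1+\|x\|}{1+K_1}.\tag{A.7}$$

The left side is bounded uniformly in $M$ and $x$, so only a fixed bounded set of $x$ needs attention. There, as $M\to\infty$,
$$b(\langle x,a_j\rangle)\to\beta\Delta_j\operatorname{sgn}(x_i-z_jx_0),$$
uniformly as long as $|x_i-z_jx_0|$ stays away from 0. Moreover, $\frac12\sum_j\Delta_j\operatorname{sgn}(x_i-z_jx_0)$ equals $g(x_i/|x_0|)$ if $x_0\ne0$, and equals 0 if $x_0=0$. There are three cases.

- **$|x_0|=1$.** The jumps of $g_k$ are at odd multiples of $\delta_k/2$, and $y_{k+2}\in[0,1/3]$ keeps $x_{i(k)}$ at distance at least $\delta_k/6$ from these. The jumps of $h_k$ are at multiples of $\delta_{k-1}/2$, and $y_{k+1}\in I_{k+1}$ keeps $x_{i(k+1)}$ at distance at least $\delta_{k+1}$ from these. So $B_g(x)\to g(x_i)$ uniformly.
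- **$x_0=0$.** For $h_k$ we have $|x_i|\ge\delta_{k+1}$. For $g_k$, either $|x_i|\ge\delta_{k+2}$, or $x_i=0$ and every $\langle x,a_j\rangle$ is zero. So $B_g(x)\to0$ uniformly.
- **$|x_0|\ge2$.** If $|x_i|<2R-2$, then every $|x_i-z_jx_0|\ge1$, and $B_g(x)\to g(x_i/|x_0|)=0$ uniformly. Otherwise, note that the distinct points $z_jx_0$ are separated by a fixed distance, so all but at most two terms converge uniformly. Each exceptional term changes $B_g$ by at most 1. So $|B_g(x)|\le3+o(1)$.

This proves (A.7), and we fix such an $M$. Let $\nu_k$ give mass $s^{-3}/J_k$ to each listed $a_j$ from $g_k$, and mass $1/J_k$ to each listed $a_j$ from $h_k$. It is a probability law on $\mathbb Z^3+\delta_ke_{i(k)}$, and
$$b_k(x):=\int b(\langle x,a\rangle)\,\nu_k(da)=\frac{2\beta}{J_k}\big(s^{-3}B_{g_k}(x)+B_{h_k}(x)\big).\tag{A.8}$$
Put $m(a)=I\{a_1=\delta_1\}$, where $a_1$ now denotes the coordinate of $a$ along $e_1$. Among the values of all levels, $m$ selects exactly those that come from $h_1$. Write $S_n=\sum_{i\le n}(2T_i-1)m(X_i)$.

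*Step 4. The weights.* The laws $\nu_k$ are now fixed. For weights $\epsilon_0=1$ and $\epsilon_k>0$, put
$$\mu=\frac{\sum_{k\ge0}\epsilon_k\nu_k}{\sum_{k\ge0}\epsilon_k},\qquad\mu_K=\frac{\sum_{k\le K}\epsilon_k\nu_k}{\sum_{k\le K}\epsilon_k}.$$
The law of $X$ will be $\mu$, sampled by first drawing its level $k$. The support of $\mu_K$ generates $L_K$. Suppose $\mu_K$ is admissible, and put
$$\Gamma_K=\delta_{K+1}e_{i(K+1)}+L_K,\qquad v_K=\pi_{\Gamma_K}^{\mu_K}\Big[\int b(\langle x,a\rangle)m(a)\,\mu_K(da)\Big].$$
By the ergodic theorem and the martingale strong law, $S_n/n\to v_K$ a.s. under $P_{\mu_K}$ from any point of $\Gamma_K$. By the symmetry $x\mapsto-x$, the limit is $-v_K$ from $-\Gamma_K$, and it is 0 from the origin.

Let $\mathsf P_{K,j}$ describe the procedure in which unit $j$ is drawn from $\nu_{K+1}$ and all other units from $\mu_K$. Then $\Lambda_j\in\pm\Gamma_K$. By Theorem 2.1 the laws of $\Lambda_j$ are tight in $j$, and $\pm\Gamma_K$ has finitely many points in any ball. So there is an integer $n_K^*$, depending only on $\mu_K$ and $\nu_{K+1}$, such that
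$$\mathsf P_{K,j}\big(|S_n|\ge(n-j)|v_K|-n/K\big)\ge1-1/K\qquad(n\ge n_K^*,\ j\le n/2).\tag{A.9}$$

We require the following, for all $K\ge k\ge1$.

- **(W1)** $\sum_{j\ge1}\epsilon_j\le\eta\wedge1$ and $\int\Psi(\|a\|)d\mu<\infty$. Each $\mu_K$ is admissible, with $D(\nu_0,\mu_K)\le D_0$.
- **(W2)** $\sum_{j>k}\epsilon_j\le\epsilon_k/N_k^2$.
- **(W3)** $C_{\mu_{k-1}}D(\mu_{k-1},\mu_K)\le1/N_k$.
- **(W4)** $\sum_{j>k}\epsilon_j\le1/n_k^*$.

These can be met together. Put $\omega_j=\int(1+\|a\|^2+\Psi(\|a\|))d\nu_j$. When $\mu_{k-1}$ is admissible, $D(\mu_{k-1},\mu_K)\le5\sum_{j\ge k}\epsilon_j\omega_j$. So all the requirements follow from bounds $\sum_{j\ge k}\epsilon_j\omega_j\le\theta_k$, $k\ge1$, in which $\theta_k>0$ depends on the weights only through $\epsilon_0,\dots,\epsilon_{k-1}$. It suffices to choose recursively $\epsilon_j\omega_j=2^{-j}\min_{k\le j}\theta_k$. Part (i) of the theorem follows from (W1).

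*Step 5. We show that*
$$v_K\ge\epsilon_1c_1/2\qquad\text{for all }K\ge2.\tag{A.10}$$
Let $\pi=\pi_{\Gamma_K}^{\mu_K}$, and fix $k$ with $2\le k\le K$. Let $\Gamma\subset E_k$ be a coset of $L_{k-1}$, and write $\pi_\Gamma=\pi_\Gamma^{\mu_{k-1}}$. On $\Gamma$, $y_k$ is constant and $y_{k+1}>0$. By (A.5) and (A.7),
$$\pi_\Gamma\big[s^{-3}B_{g_k}+B_{h_k}\big]=s^{-3}w(y_k)\alpha+\alpha'+e,$$
with $\alpha,\alpha'\in[s^9,s^7]$ and $|e|\le4s^{12}+4s^{15}\le s^9/2$. This is at least $s^9/2$ if $y_k<1/6$. It is at most $-s^6+s^7+s^9/2\le-s^9/2$ if $y_k>1/6$. By (A.8),
$$\operatorname{sgn}(1/6-y_k)\,\pi_\Gamma b_k\ge c_k.\tag{A.11}$$

Let $F$ be the continuous function of period 1 that equals $\frac94(y-\frac16)^2$ on $[-\frac12,\frac16]$ and $9(y-\frac16)^2$ on $[\frac16,\frac12]$. Then $0\le F\le1$ and $|F'|\le6$, and $|F'|\ge1/2$ on $(-\frac12,\frac12)\setminus I_k$. Also $F(y)-9y^2$ is concave on $\mathbb R$, so
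$$F(y+u)\le F(y)+F'(y)u+9u^2\qquad\text{for }|y|<\tfrac12 .$$

Put $V=I_{E_k}F(y_k)$ and $f=I_{E_k}F'(y_k)b_k$. Invariance of $\pi$ says that
$$\sum_{j\le K}\epsilon_j\,\pi[P_{\nu_j}V-V]=0.$$
Steps of level $j<k$ leave $V$ unchanged, and steps of level $j>k$ change it by at most 1. By (W2), $\pi[P_{\nu_k}V-V]\ge-N_k^{-2}$. A step of level $k$ preserves $E_k$ and moves $y_k$ by $\pm1/N_k$ modulo 1, with mean sign $b_k$. Hence
$$P_{\nu_k}V-V\le f/N_k+9/N_k^2,$$
and so $\pi f\ge-10/N_k$. On the other hand, Lemma A.4(b), (W3) and (A.11) give
$$\pi f\le-c_k\,\pi\big[I_{E_k}|F'(y_k)|\big]+6/N_k.$$
Combining the two bounds with (A.6),
$$\pi(E_k\cap\{y_k\notin I_k\})\le\frac{32}{c_kN_k}\le2^{-k}s^{15}.$$

On $\Gamma_K$ we have $y_{K+1}=1/N_{K+1}\in I_{K+1}$ and $y_{K+2}=0$. If $x\in\Gamma_K\setminus E_1$, there is therefore a largest $k\in\{2,\dots,K\}$ with $y_k\notin I_k$, and $x\in E_k$ for this $k$. Summing over $k$ gives $\pi(E_1^c)\le s^{15}/2$.

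The sum defining $B_{h_1}$ has eight terms, so $|B_{h_1}|\le4$. By (A.5) and (A.7),
$$\pi B_{h_1}\ge s^9-4s^{15}-5\pi(E_1^c)\ge s^9/2.$$
Since $v_K=\epsilon_1(\sum_{j\le K}\epsilon_j)^{-1}(2\beta/J_1)\,\pi B_{h_1}$ and $\sum_j\epsilon_j\le2$, this proves (A.10).

*Step 6. Conclusion.* Let $p_K$ be the probability that a unit has level greater than $K$, and let $p_K'$ be the probability that it has level $K+1$. Put $n_K=\lfloor1/p_K\rfloor$. By (W4), $n_K\ge n_K^*$, and by (W2), $p_K'/p_K\to1$.

Consider the event that exactly one of the first $n_K$ units has level greater than $K$, that its level is $K+1$, and that its index $j$ is at most $n_K/2$. This event has probability
$$\lfloor n_K/2\rfloor\,p_K'\,(1-p_K)^{n_K-1}\to\frac1{2e}>\frac16 .$$
Given the event and $j$, the first $n_K$ units have law $\mathsf P_{K,j}$. By (A.9) and (A.10), $|S_{n_K}|\ge(\epsilon_1c_1/4-1/K)n_K$ with conditional probability at least $1-1/K$. So (ii) holds with $\delta=\delta_1$ and $c=\epsilon_1c_1/5$. ∎

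### A.3 Proof of Corollary 3.1

(i) By Theorem 2.2, $n^{-1}\sum T_i\to1/2$ and $n^{-1}\sum T_iY_i(1)\to\mathsf EY(1)/2$ a.s., and likewise for the control group. This gives consistency. With second moments, $\sum T_i\tilde Y_i(1)$ and $\sum(1-T_i)\tilde Y_i(0)$ are $O_P(\sqrt n)$ by Theorem 4.3. Hence
$$\sqrt n(\hat\tau_n-\tau)=\frac2{\sqrt n}\sum_{i\le n}\{(2T_i-1)Z_i+W_i\}+o_P(1),$$
and Theorem 4.3(i) applies.

(ii) Take $(X_i,T_i)$ from Theorem 2.4 with $\Psi(u)=e^u$, and take independent fair signs $\varsigma_i$. Put
$$X_i'=\varsigma_iX_i,\qquad2T_i'-1=\varsigma_i(2T_i-1),\qquad Y_i(0)=Y_i(1)=\varsigma_im(X_i).$$
The imbalance $\Lambda_n$ is unchanged. Since $\ell(-u)=1-\ell(u)$, the $T_i'$ follow the procedure with feature $X'$. The variables $2T_i'-1$ are independent fair signs, so each group contains $n/2+o_P(n)$ units. As the outcomes are bounded,
$$\hat\tau_n=\frac2n\sum_{i\le n}(2T_i'-1)Y_i(1)+o_P(1)=\frac{2S_n}n+o_P(1).$$
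By Theorem 2.4, this does not tend to 0 in probability. ∎
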